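\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmmain}{Theorem}
\newtheorem*{cormain}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Persistence in hyperbolic knot groups]{Persistent free subgroups and the density of persistent elements in hyperbolic knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Controlling all long Dehn fillings of a hyperbolic knot complement at once, we determine when the knot group has a free subgroup of rank two that injects under every nontrivial surgery. We also show that the elements surviving every nontrivial surgery have positive lower density, and that they have density one exactly when the knot has no nontrivial finite surgery.
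\end{abstract}

\maketitle

\section{Introduction}

In \cite{IMT} Ito, Motegi, and Teragaito study the elements of a knot group that no nontrivial Dehn surgery kills. For a knot $K\subset S^3$ with group $G$ and a slope $r\in\Q$, let $K(r)$ be the surgered manifold and let $N_r$ be the kernel of $G\to\pi_1K(r)$. An element is {\em persistent} if it lies in no $N_r$, and a subgroup is {\em persistent} if all its nontrivial elements are. Property P \cite{KM} says that the meridian of a nontrivial knot is persistent.

They observe that most satellite knots have a persistent free subgroup of rank two while no example is known for a hyperbolic knot, and they ask about the hyperbolic case \cite[Question 7.1]{IMT}. They also raise the problem of the natural density of the persistent elements \cite[Question 7.2]{IMT}. Here, with $B_n$ the ball of radius $n$ for a finite generating set of $G$, the {\em density} and {\em lower density} of $X\subset G$ are the limit and lower limit of $|X\cap B_n|/|B_n|$.

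\begin{thmmain}
Let $K$ be a hyperbolic knot with group $G$.
\begin{enumerate}
\item $G$ has a free subgroup of rank two that injects into $\pi_1K(r)$ for every $r$ such that $\pi_1K(r)$ is not virtually solvable.
\item For every finite generating set of $G$, the union of those $N_r$ for which $\pi_1K(r)$ is infinite has density zero.
\end{enumerate}
\end{thmmain}

We prove this in \S\ref{sec:proof}. The geometry of the knot complement handles all but finitely many slopes simultaneously, and group theory handles the rest. One of the group theoretic steps, a density estimate for a single normal subgroup, is carried out in \S\ref{sec:normal}. For hyperbolic knots the two questions then have the following answers.

\begin{cormain}
The group of a hyperbolic knot $K$ has a persistent free subgroup of rank two if and only if no $\pi_1K(r)$, $r\in\Q$, is virtually solvable. For every finite generating set the persistent elements have positive lower density, and they have density one if and only if no $\pi_1K(r)$, $r\in\Q$, is finite.
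\end{cormain}

Both conditions hold if all nontrivial surgeries on $K$ are hyperbolic. The figure eight knot satisfies only the second, its $0$-surgery being a torus bundle. The $(-2,3,7)$ pretzel knot has a lens space surgery \cite{FS} and satisfies neither. We do not treat nonhyperbolic knots, and when there is a nontrivial finite surgery we do not claim that the limit defining the density exists.

Ichihara, Motegi, and Teragaito \cite{IchMT} show that a given nontrivial element of a hyperbolic knot group lies in only finitely many $N_r$. The closest counting results we know concern one subgroup or one action at a time. Gou\"ezel, Math\'eus, and Maucourant \cite{GMM} show that infinite index subgroups of word hyperbolic groups have density zero, and Gekhtman, Taylor, and Tiozzo \cite{GTT} prove genericity theorems for relatively hyperbolic groups with suitably enlarged generating sets.

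\section{Proof of Theorem}\label{sec:proof}

Regard $G$ as a lattice in $\PSL$, acting on $\HH^3$ and on the sphere at infinity $\Sph^2$. Fix an embedded horoball neighborhood of the cusp, and let $\len(r)$ be the length of the slope $r$ on its boundary. Let $\Omega\subset\HH^3$ be the complement of the interiors of its lifts, and fix $o\in\Omega$. When one of the lifts is placed at $\{z\ge1\}$ in the upper half space, vertical projection to $\{z=1\}$ does not increase the length of a path in $\Omega$.

Fix a finite generating set, closed under inversion, with word length $|g|$, balls $B_n$, and spheres $S_n$. Choose $\kappa\ge1$ so that $o$ is joined to each $go$ by a path in $\Omega$ of length at most $\kappa|g|$. The group $G$ is hyperbolic relative to a peripheral subgroup $P\cong\Z^2$. By Yang's theorem \cite{Yang} that nonelementary relatively hyperbolic groups have purely exponential growth, there are $\lambda>1$ and $c\ge1$ with
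\begin{equation}\label{eq:growth}
c^{-1}\lambda^n\le |B_n|\le c\lambda^n\qquad\text{for all }n\ge0.
\end{equation}

\subsection{Depth in the cusp}

The Gromov--Thurston $2\pi$ Theorem (see \cite{BH}) states that if $r$ has length greater than $2\pi$ on the boundary of an embedded horoball neighborhood of the cusp, then $K(r)$ has a negatively curved metric agreeing with the hyperbolic metric outside that neighborhood. We use it to keep subgroups alive, as Bart does for surface groups in \cite{Bart}.

\begin{lemma}\label{lem:cusp}
There is a constant $C$ such that the following hold for all $n\ge1$.
\begin{enumerate}
\item[(a)] A Schottky subgroup of $G$ meets all but finitely many $N_r$ trivially.
\item[(b)] At most $Cn^2$ slopes $r$ have $N_r\cap B_n\ne\{1\}$.
\item[(c)] $|\Stab(\xi)\cap B_n|\le Cn^2$ for every $\xi\in\Sph^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\ne1$, and let $d(g)$ be the greatest distance from $\Omega$ of a point on the geodesic segment $[o,go]$. Suppose $\len(r)>2\pi e^{d(g)}$. Shrink the cusp by a distance slightly greater than $d(g)$ and apply the $2\pi$ Theorem. The segment projects to a nonconstant geodesic loop in a negatively curved metric on $K(r)$, and such a loop is essential. Thus
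\begin{equation}\label{eq:depth}
1\ne g\in N_r\quad\Longrightarrow\quad \len(r)\le2\pi e^{d(g)}.
\end{equation}

A Schottky group $H$ is convex cocompact, so the segments $[o,ho]$, $h\in H$, stay within a bounded distance of $Ho\subset\Omega$. Hence \eqref{eq:depth} gives (a).

For (b), let $g\in B_n$ have $d=d(g)>0$, and place a horoball in which this depth is attained at $\{z\ge1\}$. The segment passes over the top of a semicircle of radius $e^d$ and has both ends at height at most $1$. Projecting a path in $\Omega$ from $o$ to $go$ gives $2\sqrt{e^{2d}-1}\le\kappa n$. So $e^{d(g)}\le2\kappa n$, which also holds if $d(g)=0$. By \eqref{eq:depth} the slopes in question have length at most $4\pi\kappa n$, and there are $O(n^2)$ of these.

For (c), a nontrivial stabilizer is either cyclic and loxodromic or a conjugate of $P$. In the first case an element of $B_n$ translates along the axis by at most $\kappa n$, while a generator translates by at least the length of the shortest closed geodesic in the knot complement. In the second case, vertical projection shows that an element of $B_n$ translates the corresponding horosphere of $\partial\Omega$ by at most $\kappa n$. All these horospheres carry isometric translation lattices.
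\end{proof}

\subsection{Free subgroups}

Write $F_2$ for a free group of rank two.

\begin{lemma}\label{lem:finite}
Let $M_1,\dots,M_k$, $k\ge1$, be normal subgroups of a group $H$ such that each $H/M_i$ contains an $F_2$. Then $H$ contains an $F_2$ that meets every $M_i$ trivially.
\end{lemma}

\begin{proof}
Lifting generators, choose $V_i\le H$ with $V_i\cong F_2$ and $V_i\cap M_i=\{1\}$. By Zorn's Lemma we may enlarge $M_i$ until it is maximal among normal subgroups of $H$ meeting $V_i$ trivially. If then $M_i\le M_j$ for some $j\ne i$, the condition on $M_i$ is redundant. Discarding indices one at a time, we may assume there are no such inclusions.

Fix $i$. For $j\ne i$, maximality shows that $W_j=V_i\cap M_jM_i$ is a nontrivial normal subgroup of $V_i$. Nontrivial normal subgroups of $V_i$ are nonabelian, while centralizers of nontrivial elements are cyclic. So the commutator of two nontrivial normal subgroups is again nontrivial and normal. The iterated commutator $W$ of the $W_j$, $j\ne i$, is therefore a nonabelian free group. (If there is no such $j$, take $W=V_i$.) It lies in $\bigl(\bigcap_{j\ne i}M_j\bigr)M_i$ and injects into $H/M_i$. Hence there are $a_i,b_i\in\bigcap_{j\ne i}M_j$ whose images in $H/M_i$ freely generate an $F_2$.

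The elements $\prod_i a_i$ and $\prod_i b_i$ have the same images in $H/M_i$ as $a_i$ and $b_i$, so they generate the desired subgroup.
\end{proof}

We now prove part (1). Let $\mathcal R$ be the set of slopes $r$ for which $\pi_1K(r)$ is not virtually solvable. By the Tits alternative for compact $3$-manifold groups (see \cite{AFW}), $G/N_r$ contains an $F_2$ for each $r\in\mathcal R$.

Choose a Schottky subgroup $H_0\le G$ of rank two. By Lemma~\ref{lem:cusp}(a), the set $\mathcal R_0$ of $r\in\mathcal R$ with $H_0\cap N_r\ne\{1\}$ is finite. If it is empty we are done. Otherwise Lemma~\ref{lem:finite} gives $V\le G$ with $V\cong F_2$ and $V\cap N_r=\{1\}$ for all $r\in\mathcal R_0$.

Both $H_0$ and $V$ are nonelementary Kleinian groups. So there are loxodromic elements $u_1,u_2\in H_0$ and $u_3,u_4\in V$ with pairwise disjoint fixed point sets. After passing to high powers they freely generate a Schottky group $H_1$. For every $r\in\mathcal R$, at least one of $\langle u_1,u_2\rangle$ and $\langle u_3,u_4\rangle$ meets $N_r$ trivially, so $H_1/(H_1\cap N_r)$ contains an $F_2$. By Lemma~\ref{lem:cusp}(a) again, there are only finitely many distinct subgroups among the $H_1\cap N_r$, $r\in\mathcal R$. Applying Lemma~\ref{lem:finite} to these subgroups of $H_1$ proves (1).

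\subsection{Long slopes}

By Thurston's Hyperbolic Dehn Surgery Theorem \cite{Thurston}, for all but finitely many $r$ there is a representation $\rho_r\colon G\to\PSL$ with kernel $N_r$, and these may be chosen so that $\rho_r(g)\to g$ for each $g\in G$ as $\len(r)\to\infty$. We combine this with a version of Powers's averaging argument \cite{Powers}.

\begin{prop}\label{prop:long}
There is an integer $L\ge1$ such that, for all $r$ outside a finite set and all $n$,
\[|N_r\cap B_n|\le 2^{-n/L}\lambda^{n+L}.\]
\end{prop}

\begin{proof}
Put $M=4Cm^2$, where $m$ is chosen so large that $2c^{5/2}\sqrt M\,\lambda^{-m/2}\le1/4$. All discs below are closed round discs in $\Sph^2$.

We claim there is $\theta>0$ such that, for all $r$ outside a finite set and every disc $\Delta$ of radius $\theta$, no point lies in $\rho_r(g)\Delta$ for more than $M$ elements $g\in B_m$. Otherwise take counterexamples with $\theta\to0$ and $\len(r)\to\infty$. Pass to a subsequence along which the offending subset of $B_m$ is constant and the offending points converge to some $\xi$. Then $g^{-1}\xi$ is the same point for more than $M$ elements $g\in B_m$. Hence $|\Stab(\xi)\cap B_{2m}|>M$, contrary to Lemma~\ref{lem:cusp}(c).

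Since $G$ is discrete, the Cartan decomposition shows that for each $z\in G$ outside a finite set $Z$ there are discs $\Delta_z^\pm$ of radius $\theta$ with
\begin{equation}\label{eq:contract}
z(\Sph^2\setminus\operatorname{int}\Delta_z^-)\subset\operatorname{int}\Delta_z^+.
\end{equation}
Choose $L>2m$ with $|Z||B_m|^2\le\lambda^L/4$. After excluding finitely many more slopes, \eqref{eq:contract} holds with $\rho_r(z)$ in place of $z$ for every $z\in B_{L-2m}\setminus Z$.

Fix a slope $r$ that has not been excluded. Give $\Sph^2$ total area one, and let $G$ act unitarily on $L^2(\Sph^2)$ by
\[\sigma(g)\varphi=|(\gamma^{-1})'|\cdot(\varphi\circ\gamma^{-1}),\qquad \gamma=\rho_r(g),\]
where the derivative is taken in the round metric. Set
\[U=\sum_{g\in B_m}\sigma(g),\qquad T=\sum_{z\in B_{L-2m}}U\sigma(z)U.\]
Then $U$ is self-adjoint and $\|U\|\le|B_m|$. Let $\Pi$ be multiplication by the indicator function of a disc of radius $\theta$. At each point at most $M$ terms of the sum $U\Pi\varphi$ are nonzero, so the Cauchy--Schwarz inequality gives $\|\Pi U\|=\|U\Pi\|\le\sqrt{M|B_m|}$.

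For $z\in B_{L-2m}\setminus Z$, let $\Pi^\pm$ correspond to $\Delta_z^\pm$. By \eqref{eq:contract},
\[\sigma(z)=\sigma(z)\Pi^-+\Pi^+\sigma(z)(1-\Pi^-),\]
and hence $\|U\sigma(z)U\|\le2\sqrt M\,|B_m|^{3/2}$. With \eqref{eq:growth} this gives
\[\|T\|\le2\sqrt M\,|B_m|^{3/2}|B_{L-2m}|+|Z||B_m|^2\le\lambda^L/2.\]

Let $j=\lceil n/L\rceil$. The operator $T^j$ is a sum of operators $\sigma(g)$ in which every $g\in B_n$ occurs. Each $\langle\sigma(g)1,1\rangle$ is nonnegative, and it equals $1$ when $g\in N_r$. Therefore
\[|N_r\cap B_n|\le\langle T^j1,1\rangle\le(\lambda^L/2)^j\le2^{-n/L}\lambda^{n+L}.\qedhere\]
\end{proof}

\subsection{The remaining slopes}

The slopes excluded above may be exceptional. For them we use the following, which is proved in \S\ref{sec:normal}.

\begin{prop}\label{prop:normal}
If $N$ is a normal subgroup of $G$ and $G/N$ is neither finite nor virtually $\Z$, then $N$ has density zero.
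\end{prop}

A closed orientable $3$-manifold whose fundamental group is virtually $\Z$ is $S^1\times S^2$ or $\mathbb{RP}^3\#\mathbb{RP}^3$ (see \cite{AFW}). The first is not a surgery on a nontrivial knot \cite{Gabai}, and the second does not have cyclic first homology. So Proposition~\ref{prop:normal} applies to $N_r$ whenever $\pi_1K(r)$ is infinite.

\subsection{Summary of the count}

By Lemma~\ref{lem:cusp}(b), the subgroups $N_r$ covered by Proposition~\ref{prop:long} together contain at most
\[1+Cn^2\,2^{-n/L}\lambda^{n+L}\]
elements of $B_n$. By \eqref{eq:growth} their union has density zero. Each of the finitely many other $N_r$ of infinite index has density zero by Proposition~\ref{prop:normal}. This proves (2) and completes the proof of the theorem. \qed

\begin{proof}[Proof of Corollary]
The first assertion follows from (1), since a virtually solvable group contains no $F_2$. If no $\pi_1K(r)$ is finite, then (2) says that the persistent elements have density one.

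Otherwise let $N$ be the intersection of the $N_r$ of finite index. There are finitely many of these by Lemma~\ref{lem:cusp}(a), so $N$ has finite index. Choose $d$ so that $B_d$ surjects onto $G/N$. Every element of $B_{n-d}$ can be moved into any given coset of $N$ by multiplying it by an element of $B_d$. So each coset contains at least $|B_{n-d}|/|B_d|$ elements of $B_n$ and has positive lower density.

No element of $N$ is persistent, so the persistent elements do not have density one. If $\mu$ is a meridian, Property P shows that $\mu N$ misses every $N_r$ of finite index. By (2), the elements of $\mu N$ that are not persistent have density zero.
\end{proof}

\section{Normal subgroups}\label{sec:normal}

Here we prove Proposition~\ref{prop:normal}. If $N$ occupied a definite proportion of a large sphere, then most prefixes of its elements of a given length would lie in boundedly many cosets of $N$. Inserting a short word moves the later prefixes out of these cosets, and this leaves a visible jump at the point of insertion. We show that the insertions produce more jumps than a ball has room for.

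\subsection{Conventions}

Distances are now measured in the Cayley graph. For each $g\in G$ fix a geodesic from $1$ to $g$, and let $g_t$ be its vertex at distance $t$ from $1$. For $t>|g|$ put $g_t=g$.

We use relative hyperbolicity in the following form, which is the combination of \cite[Lemma 8.10 and Proposition 8.13]{Hruska} with \cite[Theorem 3.26]{Osin}. Each geodesic has a distinguished set of {\em transition vertices}. These are invariant under left translation, and a transition vertex of a geodesic is also one for every subsegment containing it. Moreover there is an integer $D$ such that:
\begin{enumerate}
\item[(T1)] if a subsegment of a geodesic contains none of that geodesic's transition vertices, it lies within distance $D$ of a single left coset of $P$;
\item[(T2)] a transition vertex on one side of a geodesic triangle lies within distance $D$ of a transition vertex on one of the other two sides.
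\end{enumerate}

\subsection{Typical geodesics}

\begin{lemma}\label{lem:typical}
Let $\delta>0$.
\begin{enumerate}
\item[(a)] For all sufficiently large $\ell$, all $n$, and $0\le s\le n-\ell$, at most $\delta\lambda^n$ elements $g\in S_n$ have no transition vertex among $g_s,\dots,g_{s+\ell}$.
\item[(b)] There is an integer $k$ such that, for all $x\in G$ and all $n$, at most $\delta\lambda^n$ elements $y\in S_n$ satisfy $|xy|<|x|+n-k$. The same holds for $yx$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), property (T1) places $g_s^{-1}g_{s+\ell}$ in $B_D(P\cap B_{\ell+2D})B_D$. By \eqref{eq:growth} and Lemma~\ref{lem:cusp}(c), the number of such $g$ is at most $c^2C|B_D|^2(\ell+2D)^2\lambda^{n-\ell}$.

For (b), take $\ell$ large and $k=4\ell+2D$. If $n\le2\ell$ there are no such $y$. Otherwise, by (a), we may discard at most $\delta\lambda^n/2$ elements and assume that $y_s$ is a transition vertex for some $s\in[\ell,2\ell]$. Apply (T2) to the triangle with vertices $1$, $x$, $xy$. If $xy_s$ is within $D$ of the side from $1$ to $xy$, then
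\[|xy|\ge|xy_s|+(n-s)-2D\ge|x|+n-k.\]
If not, it is within $D$ of some $x_u$, and $|x|-u$ differs from $s$ by at most $D$. Given $x$ and $s$, this leaves at most $(2D+1)|B_D|$ possibilities for $y_s$. The number of these $y$ is at most $(2D+1)|B_D|\sum_{s\ge\ell}c\lambda^{n-s}$, which is less than $\delta\lambda^n/2$ for large $\ell$. Inversion gives the statement for $yx$.
\end{proof}

\subsection{Heavy cosets}

Let $p\colon G\to G/N$ be the quotient map. By \eqref{eq:growth} it suffices to show that $|N\cap S_n|/\lambda^n\to0$. So fix $\epsilon>0$ and suppose that $E=N\cap S_n$ has at least $\epsilon\lambda^n$ elements. We obtain a contradiction for large $n$. All the constants chosen below are independent of $n$.

Put $\eta=\epsilon/(200c)$, and for $t\ge0$ let
\[X_t=\{q\in G/N:\ |S_t\cap p^{-1}(q)|\ge\eta\lambda^t\}.\]
Then $|X_t|\le c/\eta$. For $g\in E$ and $t\le n$, the element $g_t^{-1}g\in S_{n-t}$ determines $p(g_t)$. Hence at most $c\lambda^{n-t}\cdot\eta\lambda^t\le|E|/200$ elements of $E$ have $p(g_t)\notin X_t$.

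Choose $\ell$ as in Lemma~\ref{lem:typical}(a) with $\delta=\epsilon/200$. Call an integer $t\in[\ell,n]$ {\em good} for $g\in E$ if $p(g_t)\in X_t$ and one of $g_{t-\ell},\dots,g_t$ is a transition vertex. Each $t\in[\ell,n]$ is good for all but at most $|E|/100$ elements of $E$.

\subsection{Insertions}

Choose $k$ as in Lemma~\ref{lem:typical}(b) with $\delta=\epsilon/(200c)$, and put
\[w_0=\ell+2D+2k,\qquad R=2\ell+4D+2k.\]
A finitely generated group of at most linear growth is finite or virtually $\Z$, so the spheres of $G/N$ have unbounded cardinality. Lifting one of them, we find $m$ and a set $F\subset S_m$ on which $p$ is injective, with
\begin{equation}\label{eq:F}
|F|\ge100\,|B_{2R}|\,c/\eta.
\end{equation}

For $g\in E$, $0\le i\le n$, and $f\in F$, consider
\[h=h(g,i,f)=g_i\,f\,g_i^{-1}g\in B_{n+m}.\]
Call $(g,i,f)$ {\em taut} if $|h|\ge n+m-2k$. Fix $i$ and $f$, and apply Lemma~\ref{lem:typical}(b) first to the product of $g_i$ with $f$ and then to the product of $g_if$ with $g_i^{-1}g$. This shows that the triple fails to be taut for at most $2c\delta\lambda^n\le|E|/100$ elements $g$.

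\begin{lemma}\label{lem:follow}
Let $(g,i,f)$ be taut and let $t$ be good for $g$. If $t<i-w_0$, then $g_t$ is within $R$ of $h_t$. If $t>i+w_0$, then $g_ifg_i^{-1}g_t$ is within $R$ of $h_{t+m}$.
\end{lemma}

\begin{proof}
Inserting the geodesic word for $f$ into that for $g$ gives a path $\gamma\colon[0,n+m]\to\mathrm{Cay}(G)$ from $1$ to $h$ made of three geodesic pieces. By tautness, any two points $\gamma(u)$ and $\gamma(u')$ are at distance at least $|u-u'|-2k$.

Take a transition vertex $g_s$ with $t-\ell\le s\le t$. Put $u=s$ in the first case and $u=s+m$ in the second. Then $\gamma(u)$ is a transition vertex of the first or third piece, and $u$ differs by more than $2D+2k$ from every parameter of the other two pieces. So $\gamma(u)$ is more than $2D$ from those pieces.

Cut the quadrilateral formed by $\gamma$ and the geodesic from $1$ to $h$ into two triangles. By (T2), $\gamma(u)$ is within $2D$ of some $h_v$ with $v\le|h|$. Since $u-2k\le|\gamma(u)|\le u$, we have $|u-v|\le2D+2k$, so $\gamma(u)$ is within $4D+2k$ of $h_u$. Advancing both paths by $t-s\le\ell$ gives the lemma.
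\end{proof}

\subsection{Jumps}

For $h\in B_{n+m}$ define $J_h\colon\Z\to\{0,1\}$ by setting $J_h(t)=1$ exactly when $0\le t\le n+m$ and $p(h_t)\in X_t\,p(B_R)$. For $w\ge1$ let $A_w(i)$ be the average of $J_h$ over $i,\dots,i+w-1$. Say that $h$ {\em jumps} at $(i,w)$ if
\[A_w(i-w)-A_w(i)\ge\tfrac12.\]
Since $A_{2w}(i-w)$ is the mean of $A_w(i-w)$ and $A_w(i)$,
\[\sum_{i\in\Z}\bigl(A_w(i-w)-A_w(i)\bigr)^2=4\sum_{i\in\Z}A_w(i)^2-4\sum_{i\in\Z}A_{2w}(i)^2.\]
Summed over $w=1,2,4,\dots$, the right side telescopes to at most $4(n+m+1)$. Thus each $h$ jumps at no more than $16(n+m+1)$ pairs $(i,w)$ with $w$ a power of two. The total number of such jumps in $B_{n+m}$ is at most
\begin{equation}\label{eq:upper}
16(n+m+1)\,c\lambda^{n+m}.
\end{equation}

For a lower bound, assume $n\ge12\ell$ and fix integers $i$ and $w$ with
\begin{equation}\label{eq:range}
n/3\le i\le2n/3,\qquad 100(w_0+m+1)\le w\le n/4.
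\end{equation}
Choose $(g,f)\in E\times F$ uniformly at random and let $h=h(g,i,f)$. Let $\mathcal A$ be the event that $(g,i,f)$ is taut and $i-w_0-1$ is good for $g$. It has probability at least $0.98$.

Suppose $i-w\le t<i-w_0$. If $\mathcal A$ holds and $t$ is good, then $J_h(t)=1$ by Lemma~\ref{lem:follow}. So the probability that $\mathcal A$ holds and $J_h(t)=0$ is at most $0.01$.

Suppose $i+w_0<t<i+w-m$. If $\mathcal A$ holds, $t$ is good, and $J_h(t+m)=1$, then Lemma~\ref{lem:follow} gives
\[p(g_ifg_i^{-1}g_t)\in X_{t+m}\,p(B_{2R}).\]
For a given $g$ this holds for at most $|F|/100$ elements $f$, by \eqref{eq:F} and the injectivity of $p$ on $F$. So the probability that $\mathcal A$ holds and $J_h(t+m)=1$ is at most $0.02$.

These two cases cover all but at most $w/100$ terms in each of the averages $A_w(i-w)$ and $A_w(i)$. The nonnegative quantity $1-A_w(i-w)+A_w(i)$ therefore has integral at most $0.05$ over $\mathcal A$. By Markov's inequality, with probability at least $0.98-0.1>1/2$ the event $\mathcal A$ holds and $h$ jumps at $(i,w)$. Fix an $f$ for which this happens for at least half of the elements $g\in E$.

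When $\mathcal A$ holds, Lemma~\ref{lem:follow} places $g_i$ within $R+w_0+1$ of $h_{i-w_0-1}$. Also $g=g_if^{-1}g_i^{-1}h$. So each $h$ arises from at most $|B_{R+w_0+1}|$ of these $g$, and at least
\[\frac{\epsilon\lambda^n}{2\,|B_{R+w_0+1}|}\]
elements of $B_{n+m}$ jump at $(i,w)$.

For large $n$, the number of pairs $(i,w)$ satisfying \eqref{eq:range} with $w$ a power of two is at least $\frac14n\log_2n$. The total number of jumps is thus at least a positive constant times $n\lambda^n\log n$, which contradicts \eqref{eq:upper} for large $n$. This proves Proposition~\ref{prop:normal}. \qed

\end{document}
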